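\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cost}{\hat c}

\title{Shortest Pairs of Disjoint Paths Below the Sorting Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a directed graph with non-negative real edge lengths and a source, we find a shortest pair of disjoint paths to every vertex in deterministic $O(m\,\alpha(n)\sqrt{\log n}\,(\log\log n)^{1/4})$ time, where $\alpha$ is the inverse Ackermann function. On planar graphs we need only linear time. To our knowledge these are the first $o(n\log n)$ bounds on sparse graphs since Suurballe and Tarjan's algorithm of 1984. Both follow from reductions to two ordinary shortest path computations, and both hold for edge-disjoint and for vertex-disjoint paths.
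\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges, lengths $\ell:E\to\mathbb R_{\ge0}$ and a source $s$. The \emph{shortest pairs problem} asks, for every $t\ne s$, for two disjoint paths from $s$ to $t$ of minimum total length. It is the basic problem of routing that must survive one failure.

For one sink, two runs of Dijkstra's algorithm suffice~\cite{Suu74}, but the graph searched in the second run depends on the sink. Suurballe and Tarjan~\cite{ST84} merged the second runs for all sinks into a single search and obtained $O(m\log_{1+m/n}n)$ time. Fibonacci heaps~\cite{FT87} bring this to $O(m+n\log n)$, which has remained the best known bound; see~\cite{BDG22}.

For a long time this matched the bound for single-source shortest paths (SSSP), which is a special case. It no longer does. Duan, Mao, Mao, Shu and Yin~\cite{DMMSY25} solved directed SSSP in $O(m\log^{2/3}n)$ time, and faster algorithms have followed~\cite{DMSY26,GZ26}. They gain by not settling the vertices in sorted order. The search of Suurballe and Tarjan, however, uses that order to decide when each edge is relaxed, so the new algorithms cannot simply be substituted for it. On planar graphs a similar gap has been open since SSSP was solved there in linear time~\cite{HKRS97}.

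\subsection{Our results}

We show that shortest pairs cost essentially no more than shortest paths. To \emph{solve} the problem means to compute the optimal length $\pi(t)$ for every $t$, with $\pi(t)=\infty$ if no pair exists, together with a structure of size $O(n)$ that lists an optimal pair for any $t$ in time linear in its number of edges. All our algorithms are deterministic, and all statements cover both edge-disjoint and internally vertex-disjoint paths. We assume that every vertex is reachable from $s$.

\begin{theorem}\label{thm:main}
The shortest pairs problem reduces to one SSSP computation on $G$ and one on a directed graph $H$ with non-negative lengths. All other work is linear in the sizes of $G$ and $H$. The graph $H$ can be chosen to have either
\begin{enumerate}
\item $O(n)$ vertices and $O(m\,\alpha(n))$ arcs, or
\item $O(n\log^*n)$ vertices and $O(m+n\log^*n)$ arcs.
\end{enumerate}
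If $G$ is acyclic, then $H$ can be chosen acyclic.
\end{theorem}

\begin{corollary}\label{cor:bounds}
The shortest pairs problem can be solved in time
\begin{enumerate}
\item[(a)] $O(m\,\alpha(n)\sqrt{\log n}\,(\log\log n)^{1/4})$;
\item[(b)] $O(m\sqrt{\log n})$, if $m\ge n\log\log n\log^*n$;
\item[(c)] $O(m\,\alpha(n)+n\log\log n)$ on a word RAM, for integer lengths whose sum fits in a word;
\item[(d)] $O(m\,\alpha(n))$, if $G$ is acyclic.
\end{enumerate}
In particular, for real lengths the time is $o(n\log n)$ whenever $m=o(n\sqrt{\log n})$.
\end{corollary}

Conversely, SSSP reduces to shortest pairs in linear time. For each $t\ne s$, add a vertex $t'$ with edges $(t,t')$ and $(s,t')$ of length zero; then $\pi(t')$ is the distance to $t$. So the two problems are equivalent up to a factor $\alpha(n)$ in the instance size, and future improvements for directed SSSP will carry over. On planar graphs this factor disappears.

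\begin{theorem}\label{thm:planar}
On planar directed graphs with non-negative real lengths, the shortest pairs problem can be solved in linear time.
\end{theorem}

\paragraph{Technical Overview.}
Fix a shortest path tree $T$ and reduce the lengths so that tree edges cost nothing. Suurballe and Tarjan label the vertices in increasing order of the reduced cost of their best pair. Each labeled vertex is deleted from $T$, and a non-tree edge is relaxed when a deletion first separates its ends.

The vertex responsible is the one with the smallest label on the tree path between those ends. We therefore give \emph{every} vertex of that path an arc to the head of the edge. This defines a fixed graph $K$, in which the optimal pair costs are ordinary distances and no order of processing is prescribed. We prove this directly. We also show that the pairs can be recovered from the distances alone, whatever ties there are.

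The graph $K$ can have $\Theta(mn)$ arcs, so we never build it. We replace it by a small graph with the same distances, in one of two ways.
\begin{itemize}
\item In general, we run a data structure for products along tree paths symbolically and turn its computation into arcs of length zero.
\item In a planar graph, the minimum label on a fundamental cycle equals the minimum label in the disk that it bounds. These disks are nested, so the dual spanning tree represents all of them at once. The resulting graph is again planar.
\end{itemize}

\subsection{Related Works}

The reduced costs, the recurrence behind $K$ and the procedure that traces the two paths are due to Suurballe and Tarjan~\cite{ST84}, in the order-dependent form described above. What we add is the order-free analysis and the two encodings of $K$. Tholey~\cite{Tho05} and Yang and Zheng~\cite{YZ06} studied disjoint paths from one source to two different sinks, building on~\cite{ST84}. Bil\`o et al.~\cite{BDG22} find $p$ disjoint paths to every vertex in $O(pn^2(p+\log n))$ time.

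Products along tree paths were studied by Tarjan~\cite{Tar79}, Chazelle~\cite{Cha87}, and Alon and Schieber~\cite{AS87}. Using such a decomposition to compress a set of arcs is a folklore device. For undirected SSSP, nearly linear time is now known for real lengths~\cite{GH26}. This does not speed up our second computation, since $H$ is directed even when $G$ is not.

\section{Preliminaries}\label{sec:prelim}

Parallel edges are allowed. In linear time we delete all loops, all edges entering $s$, and all but the two shortest edges from any vertex to any other. This changes no optimum, and afterwards $n-1\le m\le 2n^2$.

\paragraph{Model.}
Lengths are only added, subtracted and compared, at unit cost. Subtraction is needed only to form the reduced costs below. In the comparison-addition model one can store each value as a formal difference of two sums, as in~\cite{PR05}. The paths are then found within the same bounds, and $\pi(t)$ is returned as such a difference.

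\paragraph{The Tree and the Costs.}
Let $d(v)$ be the distance from $s$ to $v$, and let $T$ be a shortest path tree. Write $T[a,b]$ for the path between $a$ and $b$ in $T$, ignoring directions. Every vertex counts as its own descendant. The reduced cost of $e=(u,w)$ is
\[
c(e)=\ell(e)+d(u)-d(w)\ge0,
\]
and it is zero on tree edges. To handle ties we use the \emph{cost}
\[
\cost(e)=\begin{cases}(0,0)&\text{if $e$ is a tree edge,}\\ (c(e),1)&\text{otherwise.}\end{cases}
\]
Costs are added coordinatewise and compared lexicographically, so every non-tree edge has strictly positive cost. For two paths from $s$ to $t$, the first coordinate of their total cost is their total length minus $2d(t)$. Hence a pair of minimum cost is a shortest pair.

\paragraph{Vertex-Disjoint Paths.}
Split each $v\ne s$ into $v^-$ and $v^+$, joined by an edge $(v^-,v^+)$ of length zero, and put $s^+=s$. Replace each edge $(u,w)$ by $(u^+,w^-)$. Pairs of distinct, internally vertex-disjoint $s$--$t$ paths correspond to pairs of edge-disjoint $s$--$t^-$ paths. The split graph has $O(n)$ vertices and $O(m)$ edges, and it is acyclic if $G$ is. The tree $T$ together with the new edges is a shortest path tree for it, with the same reduced costs. Thus Section~\ref{sec:main} only needs to treat edge-disjoint paths. Splitting can destroy planarity, so we return to this point in Section~\ref{sec:planar}.

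\paragraph{Known Results.}
We use the following deterministic SSSP bounds for directed graphs with $N$ vertices, $M$ arcs and non-negative lengths. Except in (S3), lengths are real and are only added and compared.
\begin{enumerate}
\item[(S1)] $O(N\sqrt{\log N}(\log\log N)^{1/4})$ if $M=O(N)$~\cite[Theorem 1.1]{GZ26}.
\item[(S2)] $O(N+M\sqrt{\log N}+\sqrt{MN\log N\log\log N})$~\cite{DMSY26}.
\item[(S3)] $O(M+N\log\log N)$ for integer lengths on a word RAM~\cite{Tho04}.
\item[(S4)] $O(N+M)$ for planar graphs~\cite{HKRS97}.
\end{enumerate}
We also use the following data structure.

\begin{lemma}[Alon and Schieber {\cite[Section 3]{AS87}}]\label{lem:AS}
Let each vertex of an $n$-vertex tree carry an element of a semigroup. After $O(n)$ preprocessing time, given any two vertices, one can find in $O(\alpha(n))$ time $O(\alpha(n))$ stored elements whose product is the product along the path between them. After $O(n\log^*n)$ preprocessing time, $O(1)$ time and $O(1)$ elements suffice. The only operation performed on elements is multiplication, with a unit adjoined if necessary.
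\end{lemma}

\section{The Main Result}\label{sec:main}

\subsection{The Algorithm}

For a non-tree edge $e=(u,w)$, let $Q(e)$ be the vertex set of $T[u,w]$. The graph $K$ has vertex set $V$. For every non-tree edge $e=(u,w)$ and every $x\in Q(e)$, it has an arc from $x$ to $w$ with \emph{label} $e$ and cost $\cost(e)$. Let $\lambda(v)$ be the minimum cost of a path from $s$ to $v$ in $K$, or $\infty$ if there is none. In particular $\lambda(s)=(0,0)$.

A system of \emph{pointers} assigns to every $w\ne s$ with $\lambda(w)<\infty$ a non-tree edge $e(w)$ entering $w$ and a vertex $p(w)\in Q(e(w))$ such that
\[
\lambda(w)=\lambda(p(w))+\cost(e(w)).
\]
Since $\cost(e(w))$ is positive, following $p$ from $w$ leads back to $s$ along a minimum-cost path of $K$. The next lemma, proved in Section~\ref{sec:correct}, says that pointers solve our problem.

\begin{lemma}[Pairs from Pointers]\label{lem:pairs}
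Let $t\ne s$. If $\lambda(t)=\infty$, there are no two edge-disjoint paths from $s$ to $t$. Otherwise their minimum total cost is $\lambda(t)$. Given any system of pointers, \textsc{Report}$(t)$ in Algorithm~\ref{alg:main} lists a pair of this cost in time linear in its number of edges.
\end{lemma}

\paragraph{Encoding $K$.}
We compute pointers from a smaller graph. The following definition allows it to contain connections that $K$ lacks, as long as they are useless. The planar construction needs this freedom.

\begin{definition}\label{def:enc}
Let $H$ be a directed graph whose vertex set contains $V$. Suppose that each arc entering a vertex $w\in V$ is labeled by a non-tree edge $e$ with head $w$ and has length $c(e)$, and that all other arcs are unlabeled and have length zero. Let $R(e)$ be the set of $x\in V$ from which $H$ has a walk that ends with an arc labeled $e$ and has no inner vertex in $V$. We call $H$ an \emph{encoding} if the following hold for every non-tree edge $e=(u,w)$ and every $x\in V$ with $\lambda(x)<\infty$.
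\begin{enumerate}
\item[(E1)] If $x\in Q(e)\setminus\{w\}$, then $x\in R(e)$.
\item[(E2)] If $x\in R(e)\setminus Q(e)$, then $\lambda(y)<\lambda(x)$ for some $y\in Q(e)$.
\end{enumerate}
\end{definition}

\begin{lemma}[Pointers from Distances]\label{lem:pointers}
Given an encoding $H$ and the distances from $s$ in $H$, we can compute $\lambda$ and a system of pointers in time linear in the size of $H$.
\end{lemma}

\begin{proof}
Give an arc labeled $e$ the cost $\cost(e)$, and an unlabeled arc the cost $(0,0)$. Let $\lambda'(v)$ be the minimum cost of a path from $s$ to $v$ in $H$. By (E1), each arc on a minimum-cost path of $K$ from $s$ can be replaced by a walk of the same cost in $H$. So $\lambda'\le\lambda$ on $V$.

For the converse, let $e$ be a non-tree edge with head $w$, and let $x\in R(e)$ with $\lambda(x)<\infty$. Then
\begin{equation}\label{eq:feasible}
\lambda(w)\le\lambda(x)+\cost(e),\quad\text{with strict inequality if }x\notin Q(e).
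\end{equation}
For $x\in Q(e)$ this follows from the definition of $K$. Otherwise use the arc of $K$ from the vertex $y$ given by (E2). Cutting a path of $H$ at its vertices in $V$ and applying \eqref{eq:feasible} to each piece gives $\lambda\le\lambda'$ on $V$.

Call an arc of $H$ \emph{tight} if its tail is reachable from $s$ and the distance to its head equals the distance to its tail plus its length. A path from $s$ has minimum length exactly when all its arcs are tight. Search the tight arcs from $s$, counting $1$ for a labeled arc and $0$ for an unlabeled one. Breadth-first search with a double-ended queue does this in linear time, and it returns a tree of minimum-cost paths.

For $w\in V\setminus\{s\}$ in this tree, let $e(w)$ be the label of the arc entering $w$, and let $p(w)$ be the nearest proper ancestor of $w$ that lies in $V$. One traversal finds all of these. We have $p(w)\in R(e(w))$ and $\lambda(w)=\lambda(p(w))+\cost(e(w))$. By \eqref{eq:feasible}, $p(w)\in Q(e(w))$.
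\end{proof}

\begin{lemma}[Small Encodings]\label{lem:small}
For each of the two size bounds in Theorem~\ref{thm:main}, an encoding of that size can be built in time linear in the bound. It can be made acyclic if $G$ is acyclic.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:AS} to $T$ and the semigroup of subsets of $V$ under union, where the vertex $x$ carries $\{x\}$. We represent each set by a vertex of $H$. The vertex $x$ represents $\{x\}$, and one new vertex with no entering arcs represents $\emptyset$. To multiply two elements, create a new vertex with an unlabeled arc from each of their representatives. This takes constant time. The unlabeled arcs form an acyclic graph, and none of them enters $V$. By induction, each vertex represents exactly the set of vertices of $V$ that reach it along unlabeled arcs.

Next, for each non-tree edge $e=(u,w)$, query the path $T[u,w]$. From the representative of each returned element add an arc to $w$ with label $e$. Then $R(e)=Q(e)$, so (E1) and (E2) hold. Preprocessing creates $O(n)$ vertices and arcs, and each query adds $O(\alpha(n))$ arcs. With the second version of Lemma~\ref{lem:AS}, these numbers are $O(n\log^*n)$ and $O(1)$.

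If $G$ is acyclic, then $w$ is not an ancestor of $u$. We then query the path from $u$ to the parent of $w$ instead, so that $R(e)=Q(e)\setminus\{w\}$. Every vertex of this set is an ancestor of $u$ or a proper ancestor of $w$, and so it precedes $w$ in a topological order of $G$. A cycle of $H$ would have to meet $V$, and its successive vertices in $V$ would increase in that order. Hence $H$ is acyclic.
\end{proof}

\begin{algorithm}[ht]
\caption{Shortest Pairs}\label{alg:main}
\begin{algorithmic}[1]
\Function{ShortestPairs}{$G,s$}
  \State compute $d$ and $T$ \Comment{first SSSP computation}
  \State build an encoding $H$ \Comment{Lemma~\ref{lem:small}, or Section~\ref{sec:planar}}
  \State compute the distances from $s$ in $H$ \Comment{second SSSP computation}
  \State compute $\lambda$ and pointers $p(\cdot),e(\cdot)$ \Comment{Lemma~\ref{lem:pointers}}
  \State $\pi(t)\gets 2d(t)+(\text{distance from $s$ to $t$ in $H$})$ for each $t\in V\setminus\{s\}$
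\EndFunction
\Statex
\Function{Report}{$t$} \Comment{requires $t\ne s$ and $\lambda(t)<\infty$}
  \State mark $t,\ p(t),\ p(p(t)),\dots$, stopping before $s$
  \For{$j=1,2$} \Comment{path $j$ is listed from $t$ back to $s$}
    \State $v\gets t$
    \While{$v\ne s$}
      \If{$v$ is marked}
        \State unmark $v$; $g\gets e(v)$
      \Else
        \State $g\gets$ the tree edge entering $v$
      \EndIf
      \State output $g$; $v\gets$ the tail of $g$
    \EndWhile
  \EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Observations and Discussions on the Algorithm}

\paragraph{Why the whole tree path?}
Suppose that the tree consists of the path $s,a,b,t$, and that $(s,b)$ and $(a,t)$ are the non-tree edges. In $K$, the edge $(s,b)$ leads to $b$. Since $b$ lies on $T[a,t]$, the edge $(a,t)$ then leads from $b$ to $t$. The resulting pair is $s,a,t$ and $s,b,t$. Thus the two paths to $b$ can be cut back or extended along the tree so that they end at the two ends of $(a,t)$.

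\paragraph{What replaces the sorted order?}
In~\cite{ST84}, the predecessor $p(w)$ is the first vertex of its tree path to be labeled. This keeps the two paths from sharing a tree edge. A general SSSP algorithm gives no such order. We use the second coordinate of the cost instead: it ensures that a minimum-cost path of $K$ has no shortcut, even through edges of reduced cost zero. The SSSP algorithm never sees this coordinate.

\paragraph{What remains open?}
We do not know whether the factor $\alpha(n)$ in Theorem~\ref{thm:main} can be removed for all sparse graphs. We also obtain nothing new for three or more paths.

\subsection{Correctness Analysis}\label{sec:correct}

We first bound the cost of any pair from below. For the induction, the two walks may end at different vertices.

\begin{lemma}[Lower Bound]\label{lem:lower}
Let $P$ and $P'$ be walks in $G$ from $s$ to $a$ and from $s$ to $b$ that have no edge in common. Then
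\[
\cost(P)+\cost(P')\ \ge\ \min_{x\in T[a,b]}\lambda(x).
\]
\end{lemma}

\begin{proof}
We use induction on the total number of edges. If both walks are empty, then $a=b=s$ and both sides are $(0,0)$.

Otherwise, call a non-empty walk \emph{blocked} if its last edge is a tree edge and the other walk ends at a descendant of the head of that edge. If one walk is empty, it ends at $s$, so the other is not blocked. If both were blocked, then $a$ and $b$ would be descendants of each other, and both walks would end with the tree edge entering $a=b$. This is excluded. So by symmetry we may assume that $P$ is non-empty and not blocked.

Let $e=(u,a)$ be its last edge. The induction hypothesis, applied after removing this last edge, gives a vertex $x\in T[u,b]$ with
\[
\cost(P)+\cost(P')\ge\lambda(x)+\cost(e).
\]
If $x\in T[a,b]$, we are done. This is always the case when $e$ is a tree edge: then $b$ is not a descendant of $a$, so $T[a,b]$ contains $T[u,b]$. In the remaining case $e$ is a non-tree edge, and $x\in T[u,a]$ because $T[u,b]\subseteq T[u,a]\cup T[a,b]$. So $K$ has an arc from $x$ to $a$ labeled $e$, and $\lambda(x)+\cost(e)\ge\lambda(a)$.
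\end{proof}

Next we turn a path of $K$ into a flow of value two that uses each edge at most once.

\begin{lemma}[Upper Bound]\label{lem:upper}
Let $s=x_0,x_1,\dots,x_k=t$ be a minimum-cost path of $K$ with $k\ge1$, and let $e_i=(u_i,x_i)$ be the label of its $i$-th arc. There is a set $F$, consisting of $e_1,\dots,e_k$ and some tree edges, in which in-degree minus out-degree is $2$ at $t$ and is $0$ at every vertex other than $s$ and $t$.
\end{lemma}

\begin{proof}
Put $Q_i=T[u_i,x_i]$, so that $Q_i$ contains both $x_{i-1}$ and $x_i$. We have
\begin{equation}\label{eq:noshortcut}
x_j\notin Q_i\qquad\text{whenever }j\le i-2.
\end{equation}
Indeed, otherwise the arc from $x_j$ to $x_i$ labeled $e_i$ would bypass at least one arc of positive cost. The $x_i$ are distinct, so the $e_i$ are distinct too.

Send one unit of flow along each $e_i$. For a tree edge $h$, let $S$ be the set of descendants of its head, and send
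\[
f(h)=2[t\in S]+\sum_{i=1}^k\bigl([u_i\in S]-[x_i\in S]\bigr)
\]
units along $h$. Here a bracket is $1$ if its condition holds and $0$ otherwise. The net flow into $S$ is then $2[t\in S]$. Subtracting the same equation for the children of a vertex $v\ne s$ shows that the net flow into $v$ is $2[v=t]$. It remains to prove that $f(h)\in\{0,1\}$, for then we can let $F$ be the set of edges that carry flow.

Fix $h$ and $S$, and put $y_i=[x_i\in S]$. Since $y_0=0$ and $y_k=[t\in S]$, we have $[t\in S]=\sum_i(y_i-y_{i-1})$. Hence
\[
f(h)=\sum_{i=1}^k g_i,\qquad\text{where }g_i=[u_i\in S]+y_i-2y_{i-1}.
\]
If $Q_i$ does not contain $h$, then $u_i$, $x_{i-1}$ and $x_i$ lie on the same side of $h$. So $g_i=0$ and $y_i=y_{i-1}$. If $Q_i$ contains $h$, then exactly one of $u_i$ and $x_i$ is in $S$, so $g_i=1-2y_{i-1}$. In particular the first non-zero term, if there is one, is $+1$. We show that the non-zero terms alternate in sign.

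Let $i<j$ be consecutive indices whose paths contain $h$. Then $y_{j-1}=y_i$, so it suffices to show that $y_i\ne y_{i-1}$. Suppose instead that $x_{i-1}$ and $x_i$ are on the same side of $h$. The vertices of $Q_i$ on that side form the tree path from $x_i$ to the nearer end of $h$, so this path contains $x_{i-1}$. The union $Q_{i+1}\cup\dots\cup Q_j$ is a connected subgraph of $T$, since $Q_q$ and $Q_{q+1}$ share $x_q$. It contains $x_i$ and $h$, and therefore it contains $x_{i-1}$. This contradicts \eqref{eq:noshortcut}.

Thus the non-zero terms are $+1,-1,+1,\dots$, and their sum is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
By Lemma~\ref{lem:lower} with $a=b=t$, two edge-disjoint walks from $s$ to $t$ cost at least $\lambda(t)$. This settles the case $\lambda(t)=\infty$. Otherwise the pointers give a minimum-cost path $x_0,\dots,x_k$ of $K$ with labels $e_i=e(x_i)$. The procedure \textsc{Report} marks $x_1,\dots,x_k$. Let $F$ be the set given by Lemma~\ref{lem:upper}; its cost is $\lambda(t)$.

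We claim that every edge output by \textsc{Report} belongs to $F$ and has not been output before. Suppose this holds so far, and that the procedure is at $v\ne s$. It has arrived at $v$ once for each output edge leaving $v$, and at most twice more if $v=t$. Every arrival except the current one was followed by the output of one edge entering $v$. By the degree condition on $F$, some edge of $F$ entering $v$ has not yet been output.

At most two edges of $F$ enter $v$. One is the tree edge. The other is $e(v)$, which is an unused edge of $F$ exactly while $v$ is marked. So if $v$ is marked, the procedure outputs an unused edge of $F$. If $v$ is not marked, the unused edge must be the tree edge, and the procedure outputs that. This proves the claim.

Since $F$ is finite, both rounds reach $s$. They yield two edge-disjoint walks of total cost at most $\lambda(t)$, and hence exactly $\lambda(t)$. As each $e_i$ has positive cost, all of them are used. So all marks are removed, and the time spent marking is bounded by the size of the output. Finally, neither walk repeats a vertex. A closed subwalk would contain a non-tree edge, and deleting it would give a pair of cost less than $\lambda(t)$.
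\end{proof}

\begin{remark}
The results also apply to undirected graphs, by replacing each edge with two opposite directed edges. Suppose the two reported paths used both copies of one edge. Deleting these copies and exchanging the remaining parts would give two edge-disjoint walks to $t$. At least one deleted copy is a non-tree edge, so the new walks would cost less than $\lambda(t)$, contrary to Lemma~\ref{lem:lower}.
\end{remark}

\subsection{Time Complexity Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pointers} and its proof, the distance to $t$ in $H$ is the first coordinate of $\lambda(t)$. So Algorithm~\ref{alg:main} is correct by Lemma~\ref{lem:pairs}. If the first SSSP computation returns only distances, a search along the edges of reduced cost zero gives $T$ in linear time. Lemmas~\ref{lem:pointers} and~\ref{lem:small} bound the remaining work. The procedure \textsc{Report} needs only $T$ and the pointers, which take $O(n)$ space.
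\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Every graph involved has size polynomial in $n$. For (a), use the first encoding. Pad each of the two SSSP instances with isolated vertices until it has at least as many vertices as arcs, and apply (S1) with $N=O(m\,\alpha(n))$.

For (b), use the second encoding and (S2). Both instances have $M=O(m)$ and $N\log\log N=O(m)$, so each takes $O(m\sqrt{\log n})$ time. For (c), use the first encoding and (S3); the reduced costs are non-negative integers bounded by the sum of all lengths. For (d), both instances are acyclic and are solved in linear time in topological order.

The last sentence follows from (a) when $m<n\log\log n\log^*n$, and from (b) otherwise.
\end{proof}

The improvement over $n\log n$ does not depend on the most recent SSSP bounds. The algorithm of~\cite{DMMSY25} already gives $O(m\,\alpha(n)\log^{2/3}n)$.

\section{Planar Graphs}\label{sec:planar}

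Embed the underlying undirected multigraph of $G$ in the plane, with $s$ on the outer face. This takes linear time~\cite{HT74}. For a non-tree edge $e=(u,w)$, the edge $e$ and the path $T[u,w]$ form a simple closed curve $C(e)$. Let $\Delta(e)$ be the closed disk that it bounds. The source $s$ is not in the interior of this disk.

The duals of the non-tree edges form a spanning tree of the dual graph. Root it at the outer face, and let $\phi(e)$ be the child end of the dual of $e$. Since $e$ is the only non-tree edge of $C(e)$, the faces inside $\Delta(e)$ are exactly the descendants of $\phi(e)$.

\paragraph{The Encoding.}
The vertices of $H$ are the vertices and the faces of $G$. There are three kinds of arcs:
\begin{enumerate}
\item an unlabeled arc from each vertex to each face incident with it;
\item an unlabeled arc from each face other than the root to its parent;
\item for each non-tree edge $e=(u,w)$, an arc from $\phi(e)$ to $w$ labeled $e$.
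\end{enumerate}
This graph has linear size and is built in linear time. It is planar. To see this, draw a point in each face and join it to each corner of that face. These curves divide the plane into regions, one around each edge of $G$. Arcs of the first and third kinds run along the curves. An arc of the second kind is the dual of a non-tree edge and runs through the region of that edge.

A vertex reaches $\phi(e)$ along unlabeled arcs exactly when it is incident with a face inside $\Delta(e)$. Thus $R(e)$ is the set of all vertices in $\Delta(e)$, and (E1) holds. The next lemma gives (E2).

\begin{lemma}[Entering a Disk]\label{lem:disk}
Let $e$ be a non-tree edge, and let $x$ be a vertex in the interior of $\Delta(e)$ with $\lambda(x)<\infty$. Then $\lambda(y)<\lambda(x)$ for some $y\in Q(e)$.
\end{lemma}

\begin{proof}
First, the tree path between two vertices of $\Delta(e)$ stays in $\Delta(e)$. Otherwise a part of it would run outside the disk between two distinct vertices of $C(e)$. These are also joined by tree edges along $C(e)$, so $T$ would contain a cycle.

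Take a minimum-cost path from $s$ to $x$ in $K$. Let $y$ be its last vertex that is not in the interior of $\Delta(e)$. Let $y'$ be the next vertex, and let $e'=(u',y')$ be the label of the arc from $y$ to $y'$. Since $y'$ is in the interior and $e'$ cannot cross $C(e)$, the vertex $u'$ lies in $\Delta(e)$. Hence $T[u',y']$ lies in $\Delta(e)$. It contains $y$, so $y$ is on $C(e)$, that is, $y\in Q(e)$. All arcs of $K$ have positive cost, so $\lambda(y)<\lambda(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For edge-disjoint paths, run Algorithm~\ref{alg:main} with this encoding. Both SSSP instances are planar and have linear size, so (S4) solves them in linear time.

For vertex-disjoint paths, compute $d$ and $T$ on $G$, and let $K$, $Q$ and $\lambda$ refer to the split graph of Section~\ref{sec:prelim}. We construct a planar encoding of this $K$ from the embedding of $G$. No non-tree edge enters a vertex $v^+$ with $v\ne s$. These vertices have $\lambda=\infty$, so we leave them isolated in $H$ and ignore them. We write $v$ for $v^-$.

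For a non-tree edge $e=(u,w)$, let $z(e)$ be the lowest common ancestor of $u$ and $w$ in $T$. Tracing the split tree from $u^+$ to $w^-$ shows that $Q(e)$ now consists of the vertices of $T[u,w]$, except that $z(e)$ is omitted when $z(e)\notin\{s,w\}$.

Change the arcs of the first kind as follows. A vertex $x\ne s$ keeps only its arcs to the faces incident with the tree edge entering $x$. The source keeps all its arcs. The graph $H$ remains planar. Now $x\ne s$ is in $R(e)$ exactly when the tree edge entering $x$ lies in $\Delta(e)$, and $s\in R(e)$ exactly when $z(e)=s$.

The tree path from $s$ to any vertex of $\Delta(e)$ meets $C(e)$. So all vertices of $\Delta(e)$ are descendants of $z(e)$, and the tree edge entering $z(e)$, if there is one, is not in the disk. The tree edge entering any other vertex of $\Delta(e)$ lies in the disk. Hence $R(e)$ consists of all vertices of $\Delta(e)$, except that $z(e)$ is omitted when $z(e)\ne s$. This gives (E1), and it shows that every vertex of $R(e)\setminus Q(e)$ is in the interior of $\Delta(e)$.

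For (E2), the argument of Lemma~\ref{lem:disk} gives a vertex $y$ on $C(e)$ with $\lambda(y)<\lambda(x)$, and an edge $e'=(u',y')$ with $y\in Q(e')$, $y\ne y'$ and $T[u',y']\subseteq\Delta(e)$. If $y\ne z(e)$, then $y\in Q(e)$. If $y=z(e)$, then $y$ is an ancestor of every vertex of $T[u',y']$, so $y=z(e')$. Since $y\in Q(e')$ and $y\ne y'$, this forces $y=s$, and again $y\in Q(e)$.

Thus $H$ is a planar encoding of linear size. The theorem follows from (S4) and Lemmas~\ref{lem:pairs} and~\ref{lem:pointers}.
\end{proof}

\end{document}
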